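\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Exact exclusion from linear inter-correlation: An equilibrium entropy-bath with nearly optimal acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter treats the inter-correlating binary system and its entropy-bath without the dilute approximation. Linear inter-correlation with a closed classical bath is shown to produce a strict exclusion principle, and all statistics obtainable in this way are classified. The entropy-bath is then turned into an equilibrium algorithm for finitely many replicas, with exact reweighting. For $K$ bins whose unknown free energies differ by at most $Bk_BT$, it is proved that $O(KB\ln K)$ replicas reproduce the performance of a multicanonical simulation with exact weights, up to any fixed factor above one. This holds for the relaxation time per replica, and for the asymptotic error of every observable at equal total cost. No separation of time scales is assumed. A lower bound shows that no bath coupled to the replica histogram can improve the worst-case relaxation cost by more than $O(\ln K)$. In the same setting, the previously proposed activation law needs a time exponential in $B$.
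\end{abstract}

\maketitle

\section{Introduction}

In Haldane-Wu (HW) statistics~\cite{Haldane,Wu}, each particle reduces the number of states open to the others. Roy developed a classical counterpart~\cite{Roy22,Roy24} and applied it to two Maxwell-Boltzmann (MB) species that are correlated only with each other~\cite{Roy25}. For non-linear, separable correlations and in a dilute approximation, he found an occupancy bound for one species. This led to entropy-bath accelerated molecular dynamics (EBMD), in which an activation energy limits the probability of each energy bin. The evidence for its speed and accuracy is numerical.

The natural benchmark for such a method is multicanonical sampling~\cite{Berg} with exact weights, which are unknown in practice. For history-dependent biases, rigorous results include asymptotic convergence~\cite{Fort15} and escape times in a three-state model~\cite{Fort14}. For biases built from the current distribution of replicas, exponential rates were obtained by Leli\`evre, Lin and Monmarch\'e~\cite{LLM} and by Blassel \textit{et al.}~\cite{Blassel}. Both works take infinitely many replicas. Wang's bound for finitely many particles with a convex interaction~\cite{Wang} assumes a one-particle inequality that is uniform over the states of the other particles. Across a high barrier, that uniform constant is itself exponentially poor.

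In this letter, I strengthen both parts of Ref.~\cite{Roy25}. I obtain exclusion exactly and with linear correlation, for which Ref.~\cite{Roy25} finds none. I then prove that an entropy-bath with finitely many replicas reaches the multicanonical benchmark, at nearly the lowest possible cost. Section~\ref{sect:theory} eliminates the bath, defines the algorithm and derives two properties of its equilibrium. Section~\ref{sect:results} proves the upper and lower bounds, and Sec.~\ref{sect:conclusion} discusses their scope. All results are analytical.

\section{Theory and Derivation}
\label{sect:theory}

\textit{Inter-Correlating Binary System}: Let $q$ and $s$ label the levels of the system $Q$ and the bath $S$, with populations $n_q,n_s$ and degeneracies $g_q,g_s$. The state count of Ref.~\cite{Roy25}, with integer exponent $m\ge1$, is
\begin{equation}
W=\prod_q\frac{g_q^{n_q}}{n_q!}\prod_s\frac{\tilde g_s^{\,n_s}}{n_s!},\qquad
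\tilde g_s=g_s-\sum_q\gamma_{sq}\frac{n_q^m}{g_q^{m-1}} .
\end{equation}
Eliminating $S$ multiplies the MB weight of $Q$ by a factor $w(n)$, where $n=(n_q)$.

Consider first an open bath with activities $A_s$, large enough that $\tilde g_s\ge0$ throughout. Summing over $n_s$ gives $\exp(A_s\tilde g_s)$, so that exactly
\begin{equation}
w(n)\propto\exp\Big(-\sum_q\zeta_q\frac{n_q^m}{g_q^{m-1}}\Big),\qquad \zeta_q=\sum_s\gamma_{sq}A_s .
\label{eq:open}
\end{equation}
For large $g_q$ and $\zeta_q>0$, the most probable filling $y=n_q/g_q$ at activity $A_q$ solves $y\exp(m\zeta_qy^{m-1})=A_q$. It grows without bound with $A_q$. The occupancy bound in Eq.~(7) of Ref.~\cite{Roy25} therefore comes from expanding this exponential to first order.

\textit{Exact Exclusion}: A true bound appears if the bath is closed. Take $m=1$, hold every $n_s$ fixed, and correlate each $s$ with a single level of $Q$. The factor for that level is
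\begin{equation}
w_q(n)=\prod_s\Big(1-\frac{\gamma_{sq}n}{g_s}\Big)_+^{n_s},
\label{eq:closed}
\end{equation}
where $(\cdot)_+$ is the positive part. For example, attach $L$ bath particles to a level of degeneracy $g$, with $n_s=\gamma_{sq}=1$ and $g_s=g+s$ for $s=1,\dots,L$. Then $w_q(n)=0$ for $n>g$. For $n\le g$ the product equals $g!\,(g+L-n)!/[(g-n)!\,(g+L)!]$, and hence
\begin{equation}
\frac{g^n}{n!}\,w_q(n)=\binom gn\Big(\frac{g}{g+L}\Big)^{n}\prod_{j=0}^{n-1}\Big(1+\frac{j}{g+L-j}\Big).
\end{equation}
The last product lies between $1$ and $e^{g^2/2L}$. If $L/g$ is the same for all levels, the middle factor only shifts the chemical potential. Thus the Pauli bound holds for every $L\ge1$, and Fermi-Dirac counting is recovered as $L\to\infty$, even for $g=1$.

To find all statistics of this kind, let $g\to\infty$ with $n_s=g\nu_s$ and $g_s/\gamma_{sq}=gb_s$. Equation~\eqref{eq:closed} then gives the most probable filling as
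\begin{equation}
y=A_qe^{-v(y)},\qquad v(y)=\sum_s\frac{\nu_s}{b_s-y}.
\label{eq:v}
\end{equation}
I call a function $v$ on a bounded interval $(0,y^*)$ \textit{realizable} if it is a finite pointwise limit of such sums, with $\nu_s\ge0$ and real $b_s\notin[0,y^*)$. Additive constants are allowed, since they only rescale $A_q$.

\textbf{Result 1.} \textit{A function $v$ is realizable if and only if it continues analytically to the upper half-plane with $\operatorname{Im}v\ge0$. In particular, HW statistics with parameter $\alpha>0$ is realizable if and only if $\alpha\ge1$.}

The proof uses L\"owner's theorem~\cite{Loewner}. It states that this analytic condition is equivalent to $v$ being operator monotone on $(0,y^*)$, and also to the representation
\[
v(y)=v(y_0)+\int_{|t|\le 1/y_0}\frac{y-y_0}{1-t(y-y_0)}\,\rho(dt),\qquad y_0=y^*/2,
\]
with a finite positive measure $\rho$. Each term in Eq.~\eqref{eq:v} is operator monotone, and this property survives sums and pointwise limits. Conversely, for $t\neq0$ the integrand equals $-1/t+t^{-2}/(b-y)$ with $b=y_0+1/t$. Riemann sums that avoid $t=0$ and the endpoints therefore realize $v$.

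Wu's distribution~\cite{Wu} has $y^*=1/\alpha$ and $v=-\alpha\ln(1-\alpha y)+(\alpha-1)\ln[1-(\alpha-1)y]$. For $\alpha\ge1$ this is
\[
v=\int_0^{\alpha-1}\frac{y\,dt}{1-ty}+\alpha\int_{\alpha-1}^{\alpha}\frac{y\,dt}{1-ty},
\]
which has $\operatorname{Im}v\ge0$ for $\operatorname{Im}y>0$. For $\alpha<1$, $\operatorname{Im}v$ tends to $-(1-\alpha)\pi<0$ just above the ray $y<-1/(1-\alpha)$. This proves Result~1.

\textit{Equilibrium Entropy-Bath}: Let $\pi$ now denote the Boltzmann distribution of a molecular system. Divide its configurations $x$ into $K\ge2$ bins, $\xi(x)\in\{1,\dots,K\}$, by energy or by any collective variables. Bin $q$ has probability $e^{-F_q}$ and conditional distribution $\pi_q$. The free energies $F_q$ are unknown. I assume only a number $B\ge2$ such that
\begin{equation}
\max_qF_q-\min_qF_q\le B .
\label{eq:B}
\end{equation}

The particles of $Q$ are taken to be $N$ replicas $x_1,\dots,x_N$, with histogram $n$. Their joint distribution and the distribution of $n$ are
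\begin{equation}
\mu_N(dx)\propto w(n)\prod_i\pi(dx_i),\qquad \mu_N(n)\propto w(n)\prod_q\frac{e^{-F_qn_q}}{n_q!}.
\label{eq:mu}
\end{equation}
Unless stated otherwise, I use
\begin{equation}
w(n)=\exp\Big[-\frac\omega2\sum_qn_q(n_q-1)\Big].
\label{eq:gauss}
\end{equation}
At fixed $N$, this is the unexpanded Eq.~\eqref{eq:open} with $m=2$ and $\zeta_q/g_q=\omega/2$. Quadratic restraints on a replica histogram are already used to fit experimental data~\cite{Roux}, and repulsion between replicas is a known sampling device~\cite{Malevanets}. My contribution is the set of guarantees in Sec.~\ref{sect:results}.

Averages over $\mu_N$ and $\mu_{N-1}$ are written $\av{\cdot}$ and $\av{\cdot}'$. For any histogram $k$, define
\[
h_q(k)=F_q+\omega k_q,\qquad a_q=e^{-h_q},\qquad |a|=\sum_qa_q,\qquad \Delta=h_{\max}-h_{\min}.
\]
Thus $\Delta$ is the barrier that the bath has not yet filled. Let $k$ be the histogram of $x_1,\dots,x_{N-1}$. Given these replicas, $x_N$ has the distribution $\pi^a=\sum_qa_q\pi_q/|a|$. The distribution $P(k)$ of $k$ satisfies
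\begin{equation}
P(k)=\mu_{N-1}(k)\frac{|a|}{\av{|a|}'},\qquad P(k)\frac{a_q}{|a|}=\mu_N(k+e_q)\frac{k_q+1}{N},
\label{eq:P}
\end{equation}
where $e_q$ is the unit vector of bin $q$.

\textit{EBMD Algorithm}: One trial move has three steps.
\begin{enumerate}
\item Choose a replica uniformly at random, and let $k$ be the histogram of the others.
\item Draw Maxwell momenta and run a fixed number of leapfrog steps with the unbiased forces, as in hybrid Monte Carlo~\cite{Duane}.
\item If this takes the replica from bin $q$ to bin $r$ and changes its total energy by $\delta H$, accept with probability $\min\{1,\exp[-\beta\,\delta H-\omega(k_r-k_q)]\}$.
\end{enumerate}
For a general bath, $e^{-\omega(k_r-k_q)}$ is replaced by $w(k+e_r)/w(k+e_q)$. Any symmetric Monte Carlo proposal may replace step 2. The moves obey detailed balance for $\mu_N$ and never use $F_q$.

Trials occur at the ticks of a Poisson clock of rate one, so time counts the work done on all replicas together. The \textit{ideal sampler} is one replica with the same proposal and clock, but with the exact bias $-F_q$. It samples $\bar\pi=K^{-1}\sum_q\pi_q$, and its quantities carry a bar.

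A proposal is a volume-preserving involution $\Phi$ of a point $z$, which consists of $x$ and the auxiliary variables. Above, $\Phi$ is the trajectory followed by momentum reversal, or the exchange of the current and proposed configurations. Let $\varrho(z)$ be the density of $\sum_q\pi_q$ times that of the auxiliary variables. The Dirichlet form of the moving replica is given by
\[
|a|\,\cE_a(\varphi)=\frac12\int\min\big\{a_{\xi(z)}\varrho(z),\,a_{\xi(\Phi z)}\varrho(\Phi z)\big\}\,[\varphi(\Phi z)-\varphi(z)]^2\,dz .
\]
The ideal form $\bar\cE$ has all $a_q=1$. Its relaxation time $\bar\tau=\sup_\varphi\Var_{\bar\pi}\varphi/\bar\cE(\varphi)$ is assumed finite. Replacing each $a_q$ in the integral by $a_{\min}$, and then using $\pi^a\le(Ka_{\max}/|a|)\bar\pi$, gives
\begin{equation}
\cE_a(\varphi)\ \ge\ \frac{Ka_{\min}}{|a|}\,\bar\cE(\varphi)\ \ge\ \frac{Ka_{\min}}{|a|\,\bar\tau}\Var_{\bar\pi}\varphi\ \ge\ \frac{e^{-\Delta}}{\bar\tau}\Var_{\pi^a}\varphi .
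\label{eq:compare}
\end{equation}

Replica labels play no role, so all observables $f(x_1,\dots,x_N)$ are taken symmetric and square integrable. The Dirichlet form and the relaxation time (inverse spectral gap) of EBMD are
\begin{equation}
\cD(f)=\av{\cE_{a(k)}(f)},\qquad \tau=\sup_f\frac{\Var f}{\cD(f)},
\end{equation}
where $\cE_{a(k)}$ acts on $x_N$.

\textit{Anti-Correlation of Replicas}: Suppose $w=\prod_qw_q(n_q)$ with positive, log-concave factors. I claim that for symmetric $f$ and any $\tilde f(x_1,\dots,x_{N-1})$,
\begin{equation}
\Var f\le N\av{(f-\tilde f)^2}.
\label{eq:tensor}
\end{equation}
The derivation is the local-to-global argument of Refs.~\cite{Oppenheim,Anari}, adapted to Eq.~\eqref{eq:mu}.

The first step is to show that $\varphi(x_1)$ and $\varphi(x_2)$ have non-positive covariance for every $\varphi$. Replicas are independent once their bins are given, so $\varphi$ may be assumed to depend only on the bin. Let $T$ be the matrix of conditional probabilities of $\xi(x_2)$ given $\xi(x_1)$. It is reversible and has positive entries. I must show that its eigenvalues, apart from the simple eigenvalue $1$, are non-positive.

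For $N=2$, the joint distribution of the bins is proportional to $b_qb_r-\delta_{qr}b_q^2c_q$, where
\[
b_q=e^{-F_q}\frac{w_q(1)}{w_q(0)},\qquad c_q=1-\frac{w_q(0)w_q(2)}{w_q(1)^2}\ge0 .
\]
This matrix has at most one positive eigenvalue. By Sylvester's law of inertia, so does $T$. For $N\ge3$, fixing $x_3$ leaves a distribution of the same type for $N-1$ replicas. Let $\varphi$ be a normalized eigenvector with eigenvalue $\lambda<1$. Its conditional mean given $x_3$ is $\lambda\varphi(x_3)$, so induction gives $\lambda=\av{\varphi(x_1)\varphi(x_2)}\le\lambda^2$. Hence $\lambda\le0$.

Next, let $f_j$ be the conditional mean of $f$ given $x_1,\dots,x_j$, and put $\eta_j=\av{(f_j-f_{j-1})^2}$. With $x_1,\dots,x_{j-1}$ fixed, set $\varphi(x_j)=f_j-f_{j-1}$, which has conditional mean zero. Symmetry, the Cauchy-Schwarz inequality and the first step give
\[
2\eta_j=\big\langle(f_{j+1}-f_{j-1})[\varphi(x_j)+\varphi(x_{j+1})]\big\rangle\le(\eta_j+\eta_{j+1})^{1/2}(2\eta_j)^{1/2}.
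\]
So $\eta_j\le\eta_{j+1}$, and $\Var f=\sum_j\eta_j\le N\eta_N$. Since $\eta_N\le\av{(f-\tilde f)^2}$, Eq.~\eqref{eq:tensor} follows.

\textit{Entropy Exchange}: The second property is that an unevenly filled histogram gains weight rapidly when replicas leave its overfilled bins. Fix a tolerance $0<\theta\le1$ and choose
\begin{equation}
0<\omega\le\frac{\theta^2}{20\ln(8K/\theta)},\qquad N\ge1+\frac{6KB}{\theta\omega}.
\label{eq:param}
\end{equation}
With $\ell=\lceil(2/\theta)\ln(8K/\theta)\rceil$, these conditions imply
\begin{equation}
\omega\ell\le\frac\theta8,\qquad e^{-\ell\theta/2}\le\frac{\theta}{8K},\qquad N\ge\frac{665K}{\theta^3}.
\label{eq:ell}
\end{equation}

Let $n$ be a histogram of $M=N-1$ or $M=N$ replicas. I call it \textit{rough} if $\Delta(n)\ge2\theta$. A pair of bins $(q,r)$ is \textit{steep} if $h_q\ge h_{\max}-\theta$ and $h_q-h_r\ge\theta$. In a rough histogram, each bin with $h\ge h_{\max}-\theta$ forms a steep pair with a fixed minimizer of $h$. A fixed maximizer forms one with each remaining bin. Hence there are at least $K-1\ge K/2$ steep pairs.

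For a steep pair, consider the path $n^j=n+j(e_r-e_q)$, $0\le j\le\ell$. Put $U=\omega(N-1)/K\ge6B/\theta$. Some bin holds at least $(N-1)/K$ replicas, so $h_{\max}\ge F_{\min}+U$ and $\omega n_q\ge U-B-\theta$. Along the path, therefore,
\begin{equation}
\omega n^j_q\ge U-2B\ge\frac{2U}{3}\ge\frac{4B}\theta,\qquad n^j_q\ge\frac N{2K}.
\label{eq:occupied}
\end{equation}
Steepness also gives $\omega(n_r-n_q)\le B-\theta$, so $\omega(n_r^j+1-n_q^j)\le B$ for $j<\ell$. It follows that $(n^j_r+1)/n^j_q\le1+\theta/4$, and
\begin{equation}
\frac{\mu_M(n^{j+1})}{\mu_M(n^j)}=\frac{n_q^j}{n_r^j+1}\,e^{h_q(n)-h_r(n)-(2j+1)\omega}\ge e^{\theta/2}.
\label{eq:gain}
\end{equation}
For each of the at most $K^2$ pairs $(q,r)$, the map $n\mapsto n^\ell$ is injective. Thus every $G(n)\ge0$ satisfies
\begin{equation}
\frac2K\sum_{n\ \rm rough}\ \sum_{(q,r)\ \rm steep}\mu_M(n)\,G(n^\ell)\le\frac\theta4\sum_n\mu_M(n)G(n).
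\label{eq:contract}
\end{equation}

Take $M=N-1$ and $G=e^\Delta$. Since $\Delta(n)\le\Delta(n^\ell)+\theta/4$, rough histograms contribute at most $(\theta/4)e^{1/4}\av{e^\Delta}'$ to $\av{e^\Delta}'$. The others contribute at most $e^{2\theta}$. Therefore
\begin{equation}
\av{e^\Delta}'\le\frac{e^{2\theta}}{1-\theta/2}\le e^{3\theta}.
\label{eq:moment}
\end{equation}

\section{Results and Discussion}
\label{sect:results}

Give replica $i$ the weight $u_i=\exp[\omega(n_{\xi(x_i)}-1)]$. Conditionally on the other replicas, $u_N\pi^a=\pi/|a|$. Hence, for every $N$, $\omega$ and $O\in L^2(\pi)$,
\begin{equation}
\av{u_NO(x_N)}=\pi(O)\,\av{u_N},\qquad \av{u_N}=\av{1/|a|},
\label{eq:reweight}
\end{equation}
where $\pi(O)$ is the Boltzmann average. This exact identity is of the same type as Widom's insertion formula~\cite{Widom}. It suggests the estimator
\[
\hat O_t=\int_0^t\sum_iu_iO(x_i)\,dt'\Big/\int_0^t\sum_iu_i\,dt' .
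\]
Taking $O$ to be the indicator of a bin yields $F_q$. For the ideal sampler, I use the usual ratio estimator with weights $d\pi/d\bar\pi$, and denote its asymptotic variance by $\bar\sigma^2(O)$.

\textbf{Result 2.} \textit{Choose $\omega$ and $N$ as in Eq.~\eqref{eq:param}. The following statements hold for every system that obeys Eq.~\eqref{eq:B}.}

(a) \textit{The probability $p_q=\av{n_q}/N$ of each bin satisfies $e^{-6\theta}\le Kp_q\le e^{3\theta}$.}

(b) \textit{The relaxation time satisfies $\tau\le e^{6\theta}N\bar\tau$.}

(c) \textit{In equilibrium, $\sqrt t\,[\hat O_t-\pi(O)]$ converges to a centered Gaussian whose variance satisfies $\sigma^2(O)\le e^{6\theta}\bar\sigma^2(O)$.}

Part (b) says that, per move of each replica, the ensemble relaxes essentially as fast as the ideal sampler. Part (c) has no factor $N$, although $t$ counts the moves of all replicas. In a long run, ignorance of the free energies thus costs only the factor $e^{6\theta}$.

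\textit{Probability Bounds}: The sum $\sum_qh_q(k)=\sum_qF_q+\omega(N-1)$ does not depend on $k$. The geometric mean $a_0$ of the $a_q$ is therefore a constant, and $e^{-\Delta}\le a_q/a_0\le e^\Delta$. Equation~\eqref{eq:moment}, Jensen's inequality and $|a|\ge Ka_0$ give
\begin{equation}
e^{-3\theta}\le\frac{\av{a_q}'}{a_0}\le e^{3\theta},\qquad 1\le\frac{\av{|a|}'}{Ka_0}\le e^{3\theta},\qquad \Big\langle\frac{a_0}{a_{\min}}\Big\rangle'\le e^{3\theta}.
\label{eq:abounds}
\end{equation}
By Eq.~\eqref{eq:P}, $p_q=\av{a_q}'/\av{|a|}'$. This proves (a).

\textit{Relaxation Time}: The last bound in Eq.~\eqref{eq:compare} is useless when $\Delta$ is large. I therefore combine an inequality on a good set with a drift towards that set, a strategy familiar from Ref.~\cite{BBCG}. Let $h_0=(\sum_qF_q+\omega N)/K$ and
\[
\cG=\{n:\ |h_q(n)-h_0|\le2\theta\ \text{for all }q\}.
\]
Since $h_0$ is the mean of the $h_q(n)$, every histogram outside $\cG$ is rough. By Eq.~\eqref{eq:gain}, the most probable histogram is not rough, so $\cG$ is not empty. Subtract a constant from $f$ so that its mean on $\cG$ vanishes.

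To treat $\cG$, multiply each factor $w_q(j)$ of Eq.~\eqref{eq:gauss} by $\exp[-c\,(|F_q+\omega j-h_0|-2\theta)_+]$. This preserves positivity and log-concavity. Letting $c\to\infty$ in Eq.~\eqref{eq:tensor} gives $\av{f^2\mathbf 1_\cG}\le N\av{(f-\tilde f)^2\mathbf 1_\cG}$. Choose $\tilde f$ as the $\mu_N$-conditional mean of $f$ given $x_1,\dots,x_{N-1}$. Since $n\in\cG$ implies $\Delta(k)\le4\theta+\omega$, Eq.~\eqref{eq:compare} yields
\begin{equation}
\av{f^2\mathbf 1_\cG}\le N\big\langle\mathbf 1_{\{\Delta(k)\le4\theta+\omega\}}\Var_{\pi^a}f\big\rangle\le e^{4\theta+\omega}N\bar\tau\,\cD(f).
\label{eq:inside}
\end{equation}

To treat rough histograms, let $R(n)$ be the conditional root mean square of $f$ given $n$. For a function of one replica,
\[
\Var_{\bar\pi}\varphi\ge\frac1{K^2}\sum_{q<r}\iint[\varphi(x)-\varphi(x')]^2\,\pi_q(dx)\,\pi_r(dx').
\]
Apply this to $f$ as a function of $x_N$, and average over the other replicas at fixed $k$. Their distribution at fixed $k$ does not depend on $x_N$. By symmetry of $f$, its root mean square with $x_N\sim\pi_q$ is $R(k+e_q)$. The triangle inequality in $L^2$ and the middle bound of Eq.~\eqref{eq:compare} then give
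\begin{equation}
\bar\tau\,\cD(f)\ge\sum_k\sum_{q<r}\frac{P(k)\,a_{\min}}{K|a|}\,[R(k+e_q)-R(k+e_r)]^2 .
\label{eq:edges}
\end{equation}

The key point is that the coefficients in Eq.~\eqref{eq:edges} are large along steep paths, however large $\Delta$ is. The step $n^j\to n^{j+1}$ has $k=n^j-e_q$. For this $k$, $h_{\max}(k)\le h_{\max}(n)$ and $h_q(k)\ge h_{\max}(n)-9\theta/8$, so $a_{\min}\ge e^{-9/8}a_q$. Equations~\eqref{eq:P} and~\eqref{eq:occupied} give
\begin{equation}
\frac{P(k)\,a_{\min}}{K|a|}\ge\frac{\mu_N(n^j)}{2e^{9/8}K^2}.
\label{eq:conductance}
\end{equation}

Put $d_j=R(n^j)-R(n^{j+1})$ and $C=\sum_{j\ge0}e^{-j\theta/4}\le5/\theta$. The Cauchy-Schwarz inequality gives $R(n)^2\le2R(n^\ell)^2+2C\sum_{j<\ell}e^{j\theta/4}d_j^2$. With Eq.~\eqref{eq:gain}, this becomes
\[
\mu_N(n)R(n)^2\le2\mu_N(n)R(n^\ell)^2+2C\sum_{j<\ell}e^{-j\theta/4}\mu_N(n^j)\,d_j^2 .
\]
Sum over rough $n$ and their steep pairs, with weight $2/K$. Equation~\eqref{eq:contract} bounds the first term. For the second, note that $\mu_N$ strictly increases along each step. At fixed $j$, the unordered pair $\{n^j,n^{j+1}\}$ therefore determines $n$, $q$ and $r$, so each term of Eq.~\eqref{eq:edges} is used at most once. By Eq.~\eqref{eq:conductance},
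\begin{equation}
\av{f^2\mathbf 1_{\rm rough}}\le\frac\theta2\av{f^2}+8e^{9/8}C^2K\,\bar\tau\,\cD(f)\le\frac\theta2\av{f^2}+\theta N\bar\tau\,\cD(f).
\label{eq:outside}
\end{equation}
The last step uses $200e^{9/8}<665$ and Eq.~\eqref{eq:ell}. Adding Eqs.~\eqref{eq:inside} and~\eqref{eq:outside}, and using $\omega\le\theta/50$, I obtain
\[
\Var f\le\av{f^2}\le\frac{e^{4\theta+\omega}+\theta}{1-\theta/2}\,N\bar\tau\,\cD(f)\le e^{6\theta}N\bar\tau\,\cD(f).
\]
This proves (b).

The bound also covers a start with all replicas in one trap. Let them be drawn independently from a distribution bounded by $\kappa\bar\pi$; for example, $\pi_q$ has $\kappa=K$. Equations~\eqref{eq:mu} and~\eqref{eq:gauss} give $d\mu_N/d\bar\pi^{\otimes N}\ge e^{-NB-\omega N^2/2}\ge e^{-\omega N^2}$. The initial $\chi^2$ divergence from $\mu_N$ is thus at most $\kappa^Ne^{\omega N^2}$, and it decays at least as fast as $e^{-2t/\tau}$. The total variation distance is below $\varepsilon$ once
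\begin{equation}
t\ge e^{6\theta}N\bar\tau\Big[\tfrac12\big(N\ln\kappa+\omega N^2\big)+\ln\frac1\varepsilon\Big].
\end{equation}
For the smallest $N$ allowed by Eq.~\eqref{eq:param}, this is $\bar\tau$ times a polynomial in $K$ and $B$.

\textit{Statistical Error}: For a stationary reversible process with a spectral gap, the time average of a centered $Y\in L^2$ obeys a central limit theorem with variance $2\sup_f\av{fY}^2/\cD(f)$~\cite{KV}. Take $Y=N^{-1}\sum_iu_i[O(x_i)-\pi(O)]$, which is centered by Eq.~\eqref{eq:reweight}, and put $\psi=[O-\pi(O)]\,d\pi/d\bar\pi$. The time-averaged denominators of both estimators converge by ergodicity, so
\[
\sigma^2=\frac2{\av{1/|a|}^2}\sup_f\frac{\av{fY}^2}{\cD(f)},\qquad \bar\sigma^2=2\sup_\varphi\frac{\bar\pi(\varphi\psi)^2}{\bar\cE(\varphi)}.
\]
By symmetry and $u_N\pi^a=\pi/|a|$, one has $\av{fY}=\av{\bar\pi(f\psi)/|a|}$, where $\bar\pi$ acts on $x_N$. The first bound of Eq.~\eqref{eq:compare} gives
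\[
\bar\pi(f\psi)^2\le\frac{\bar\sigma^2}2\,\frac{|a|}{Ka_{\min}}\,\cE_a(f).
\]
The Cauchy-Schwarz inequality, followed by Eqs.~\eqref{eq:P} and~\eqref{eq:abounds}, now yields
\begin{equation}
\sigma^2\le\bar\sigma^2\,\frac{\av{1/(Ka_{\min}|a|)}}{\av{1/|a|}^2}=\bar\sigma^2\,\Big\langle\frac1{Ka_{\min}}\Big\rangle'\av{|a|}'\le e^{6\theta}\bar\sigma^2 .
\end{equation}
This proves (c).

\textit{Limits of Any Entropy-Bath}: At fixed $\theta$, Result~2 achieves $\tau/\bar\tau=O(KB\ln K)$. A single unbiased replica achieves $\tau/\bar\tau\le e^B$, by Eq.~\eqref{eq:compare}. The better of these two is optimal up to $O(\ln K)$.

\textbf{Result 3.} \textit{Fix $K$, $B$, any $N\ge1$ and any bath weight $w(n)\ge0$ that is not identically zero.}

(a) \textit{Some system obeying Eq.~\eqref{eq:B} has $\tau/\bar\tau\ge\min\{KB/28,\ e^B/4\}$.}

(b) \textit{Suppose a replica in a bin containing $j$ others feels the activation energy of Ref.~\cite{Roy25}, which in units of $k_BT$ is}
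\begin{equation}
V(j)=-\ln\big[1-(j/N\Pi)^{m-1}\big]_+ ,
\label{eq:roy}
\end{equation}
\textit{with any $m\ge2$ and any constant reference probability $\Pi$. Then some system obeying Eq.~\eqref{eq:B} has $\tau/\bar\tau\ge e^{B/3}/(2K)$.}

Both parts use one family of systems. Each bin contains two equally likely states, with signs $\pm1$. One marked bin $q$ lies higher than all the others by a free energy $b\in[0,B]$. A proposal selects a bin uniformly. It draws a fresh uniform sign if it enters or leaves bin $q$, and keeps the sign otherwise.

The ideal sampler accepts every proposal. On functions even in the sign, its eigenvalues are $1$ and $0$. On odd functions, its non-zero eigenvalues are $1-1/K$ and $1/K$. Hence $\bar\tau=K$.

Let $J$ be the equilibrium probability that a trial moves a replica into bin $q$, which equals that of moving one out. Take $f$ to be the sum of the $N$ signs. These are independent and uniform given the bins, so $\Var f=N$ and $\cD(f)=2J$. Therefore
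\begin{equation}
\frac\tau{\bar\tau}\ge\frac N{2KJ}.
\label{eq:flux}
\end{equation}

For (a), mark a bin that has $\av{n_q}\le N/K$ at $b=0$. The distribution of $n_q$ is $P_b(j)\propto P_0(j)e^{-bj}$, so $d\av{n_q}/db=-\Var n_q$. Since $\av{n_q}$ stays non-negative, some $b\in[0,B]$ has
\[
\Var n_q\le\frac N{KB},\qquad \av{n_q}\le\frac NK .
\]
The flux from $n_q=j$ to $j+1$ is at most $P_b(j)/K$. By detailed balance, it is also at most $(j+1)P_b(j+1)/N$. Use the second bound at an integer $j_0$ nearest to $\av{n_q}$, and the first bound elsewhere. Chebyshev's inequality gives $1-P_b(j_0)\le4\Var n_q$. For $N\ge K$, then,
\[
J\le\Big(\frac1K+\frac{j_0+1}N\Big)\,4\Var n_q\le\frac{14N}{K^2B},
\]
and Eq.~\eqref{eq:flux} gives $\tau/\bar\tau\ge KB/28$.

For $N<K$, take $b=B$ instead. Since $P_0(0)\ge1-N/K$, one has $J\le\av{n_q}/N\le e^{-B}/(K-N)$. With $N(K-N)\ge K/2$, Eq.~\eqref{eq:flux} gives $\tau/\bar\tau\ge e^B/4$.

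For (b), note that $j\le N\Pi-1$ implies $e^{-V(j)}\ge1-j/N\Pi\ge1/(j+1)\ge1/N$. All finite values of $V$ thus lie in $[0,\ln N]$, with at most one exception $V^*$. Put $V^*=0$ if there is none. Choose $b=B$ if $V^*\le2B/3$, and $b=B/3$ otherwise. Then $b$ and $|b\pm V^*|$ are all at least $B/3$.

The bin weights are now $a_r=e^{-F_r-V(k_r)}$. For $r\ne q$, either one of $a_q,a_r$ vanishes, or
\[
|\ln(a_r/a_q)|=|b+V(k_q)-V(k_r)|\ge B/3-\ln N .
\]
Consequently,
\[
J=\frac1K\sum_{r\ne q}\Big\langle\frac{\min\{a_q,a_r\}}{|a|}\Big\rangle\le Ne^{-B/3},
\]
and Eq.~\eqref{eq:flux} completes the proof.

The two baths differ for a simple reason. The law~\eqref{eq:roy} rises gradually only up to about $\ln N$, and then jumps to infinity. The unexpanded bath keeps rising in small steps $\omega$, and can therefore match a well of any depth.

\section{Conclusion and Outlook}
\label{sect:conclusion}

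Linear inter-correlation with a closed classical bath is enough for a strict exclusion principle, and it yields HW statistics precisely for $\alpha\ge1$. For sampling, the unexpanded quadratic bath gives probability bounds, exact reweighting and multicanonical efficiency with finitely many replicas. Equation~\eqref{eq:param} provides for this bath the parameter rule that Ref.~\cite{Roy25} left open.

These results have limits. The algorithm stores $N$ configurations, whereas that of Ref.~\cite{Roy25} uses the history of one walker. Result~3 concerns equilibrium baths of the form~\eqref{eq:mu}, and makes no claim about history-dependent codes. Barriers that the bins do not resolve remain in $\bar\tau$, so fast equilibration of a glass such as silica does not follow. The constants in Eq.~\eqref{eq:param} are not optimized, and no simulations were performed. It remains open whether the factor $\ln K$ between the upper and lower bounds can be removed.

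\begin{thebibliography}{99}
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{67}, 937 (1991).
\bibitem{Wu} Y.-S. Wu, Phys. Rev. Lett. \textbf{73}, 922 (1994).
\bibitem{Roy22} P. K. Roy, Phys. Rev. E \textbf{106}, 014141 (2022).
\bibitem{Roy24} P. K. Roy, arXiv:2406.14327 (2024).
\bibitem{Roy25} P. K. Roy, arXiv:2505.15474 (2025).
\bibitem{Berg} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. \textbf{68}, 9 (1992).
\bibitem{Fort15} G. Fort, B. Jourdain, E. Kuhn, T. Leli\`evre, and G. Stoltz, \textit{Convergence of the Wang-Landau algorithm}, arXiv:1207.6880.
\bibitem{Fort14} G. Fort, B. Jourdain, E. Kuhn, T. Leli\`evre, and G. Stoltz, \textit{Efficiency of the Wang-Landau algorithm: a simple test case}, arXiv:1310.6550.
\bibitem{LLM} T. Leli\`evre, X. Lin, and P. Monmarch\'e, arXiv:2501.17979 (2025).
\bibitem{Blassel} N. Blassel, L. Carillo, A. Coatantiec, J.-B. Himbert, and T. Leli\`evre, arXiv:2612.26619 (2026).
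\bibitem{Wang} S. Wang, arXiv:2408.03283 (2024).
\bibitem{Loewner} K. L\"owner, Math. Z. \textbf{38}, 177 (1934); R. Bhatia, \textit{Matrix Analysis} (Springer, 1997), Chap.~V.
\bibitem{Roux} B. Roux and S. M. Islam, J. Phys. Chem. B \textbf{117}, 4733 (2013).
\bibitem{Malevanets} A. Malevanets and S. J. Wodak, Biophys. J. \textbf{101}, 951 (2011).
\bibitem{Duane} S. Duane, A. D. Kennedy, B. J. Pendleton, and D. Roweth, Phys. Lett. B \textbf{195}, 216 (1987).
\bibitem{Oppenheim} I. Oppenheim, Discrete Comput. Geom. \textbf{59}, 293 (2018).
\bibitem{Anari} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, Ann. Math. \textbf{199}, 259 (2024); M. Cryan, H. Guo, and G. Mousa, Ann. Probab. \textbf{49}, 506 (2021).
\bibitem{Widom} B. Widom, J. Chem. Phys. \textbf{39}, 2808 (1963).
\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin, Electron. Commun. Probab. \textbf{13}, 60 (2008).
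\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).
\end{thebibliography}

\end{document}
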